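\documentclass{amsart}
\usepackage{amssymb,bm}

\newcommand{\FT}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Dom}{\bm{D}}
\newcommand{\Ran}{\bm{R}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The extension theorem on free groups]
{A short proof of the extension theorem for positive definite
functions on free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short, self-contained proof is given of the theorem of Bakonyi and
Timotin on extending operator-valued positive definite functions on a
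free group. It covers every lexicographic initial segment and includes
the parametrization of all extensions by contractions. The chordal graph
theory of the original proof is replaced by a comparison of three words
whose paths in the Cayley tree have the same midpoint.
\end{abstract}

\maketitle

\section{Introduction}

When can a positive definite function, known only near the unit of a
group, be continued to the whole group? Krein~\cite{K} showed that this
is always possible for continuous functions on a symmetric interval of
the real line. For squares in $\mathbb{Z}^2$ it can fail~\cite{Ru}. A
recent treatment of the question for discrete groups is~\cite{KLTS}.

Bakonyi and Timotin~\cite{BT} found that free groups behave like the
line. They order the pairs $\{s,s^{-1}\}$ first by length and then
alphabetically. Their main result, \cite[Theorem~4.3]{BT}, says that an
operator-valued positive definite function on an initial segment of this
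order extends to the group, and that its extensions are parametrized by
sequences of contractions, one for each missing pair. In particular, one
can extend from a ball of any radius.

The extension is built one pair at a time, and the difficulty is to show
that each step amounts to filling in one entry of one matrix.
In~\cite{BT} this is reached through chordal graphs. The powers of a tree
are shown to be chordal (Lemma~2.2). Chordality is carried over to a
family of intermediate Cayley graphs by a descending induction, a
reduction to cycles of length four, and a case analysis of these cycles
(Lemma~3.1 and Proposition~3.2). The required fact about cliques is then
deduced (Corollary~3.3). The last two statements reappear in
\cite[Section~3.6]{BW}, and Burton and Juschenko~\cite{BJ} base their
account of the parametrization on them. We know of no other proof of the
full theorem.

In this note we prove the fact about cliques directly, in three short
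paragraphs (Proposition~\ref{pr:mid}). The path joining any pair of
points that could violate it has the same midpoint as the path of the new
word~$s$. This squeezes $s$ between two words with the same first half,
which identifies the pair. No cycles or chordal graphs occur, and the
number of generators may be infinite.

The step by step scheme and the parameters are those of~\cite{BT}. That
paper also uses the midpoint of a diameter, for another purpose, in
Lemma~4.7, and compares beginnings of words in the last part of the proof
of Proposition~3.2. The completion of a single matrix entry is classical
(see~\cite{Pa,ACC}), and we include a proof. Our contribution is the
proof of Proposition~\ref{pr:mid}.

Short proofs of related statements are known. Ozawa
\cite[Lemma~25]{O} extends functions given on $E^{-1}E$, where $E$ is a
finite connected subset of the left Cayley graph containing the unit.
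Austin~\cite{Au} develops Verblunsky coefficients in that setting, and
analogous completions for free products of copies of $\mathbb{Z}_2$
appear in~\cite{KLM}. Another method extends the partial isometries of a
truncated GNS construction to unitaries; see~\cite{MC}, the discussion of
Schm\"udgen's theorem in \cite[Section~6]{NT}, and the recent general
version in~\cite{JKLM}. These results include the existence of extensions
from balls of even radius, and we do not claim to shorten the proof of
that special case. They do not contain the theorem considered here, whose
domains need not have the form $E^{-1}E$ (see Remark~\ref{re:balls}).

Section~\ref{se:prelim} collects what we need about trees and operator
matrices. The midpoint argument is in Section~\ref{se:group}, and the
theorem is stated and proved in Section~\ref{se:main}.

\section{Preliminaries}\label{se:prelim}

\subsection{Trees}

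We regard a tree as a metric space in which each edge is a segment of
length~$1$. Any two points $x,y$ are joined by a unique arc $[x,y]$, of
length $d(x,y)$. A point $m$ lies on this arc if and only if
$d(x,y)=d(x,m)+d(m,y)$. For any three points,
\begin{equation}\label{eq:tree}
[x,y]\subset[x,z]\cup[z,y].
\end{equation}

\subsection{Operator matrices}

Fix a complex Hilbert space $\HH$. A matrix $A=(A_{ij})_{i,j\in I}$ with
entries in $\LL(\HH)$ is \emph{positive} if
\[
\langle Ah,h\rangle:=\sum_{i,j}\langle A_{ij}h_j,h_i\rangle\ge0
\]
for every finitely supported family $h=(h_i)$ in $\HH$. Dividing by the
null vectors of this form and completing gives the \emph{realization} of
$A$: a Hilbert space $\RR(A)$ and operators $\omega_i:\HH\to\RR(A)$ whose
ranges span a dense subspace, with $A_{ij}=\omega_i^*\omega_j$. For
$J\subset I$ we write $A|J$ for the principal submatrix, and identify
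$\RR(A|J)$ with the closed span of the $\omega_i\HH$, $i\in J$.

Now let $p\ne q$ be in $I$. Suppose that all entries of $A$ except
$A_{pq}$ and $A_{qp}$ are given, and that $A|(I\setminus\{p\})$ and
$A|(I\setminus\{q\})$ are positive. Both realizations contain
$\EE=\RR(A|(I\setminus\{p,q\}))$, so we may write
\begin{equation}\label{eq:DR}
\begin{aligned}
\RR(A|(I\setminus\{q\}))&=\EE\oplus\Dom, &\qquad
\omega_ph&=\alpha_ph\oplus\beta_ph,\\
\RR(A|(I\setminus\{p\}))&=\EE\oplus\Ran, &\qquad
\omega_qh&=\alpha_qh\oplus\beta_qh.
\end{aligned}
\end{equation}
The ranges of $\beta_p$ and $\beta_q$ are dense in $\Dom$ and $\Ran$
respectively.

\begin{lemma}\label{le:entry}
The formula
\[
A_{qp}=A_{pq}^*=\alpha_q^*\alpha_p+\beta_q^*\gamma\beta_p
\]
gives a bijection between the contractions $\gamma:\Dom\to\Ran$ and the
positive completions of~$A$.
\end{lemma}

\begin{proof}
Write $A_{qp}=A_{pq}^*=\alpha_q^*\alpha_p+X$. Then
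\[
\begin{split}
\langle Ah,h\rangle={}&
\Big\|\alpha_ph_p+\alpha_qh_q+\sum_{i\ne p,q}\omega_ih_i\Big\|^2\\
&+\|\beta_ph_p\|^2+\|\beta_qh_q\|^2
+2\operatorname{Re}\langle Xh_p,h_q\rangle .
\end{split}
\]
For fixed $h_p,h_q$ the first term has infimum $0$, since the sums
$\sum_{i\ne p,q}\omega_ih_i$ are dense in $\EE$. So $A$ is positive
exactly when the second line is always nonnegative. Multiplying $h_p$ by
scalars, we see that this means
\[
|\langle Xh_p,h_q\rangle|\le\|\beta_ph_p\|\,\|\beta_qh_q\|
\qquad(h_p,h_q\in\HH).
\]
Equivalently, $(\beta_ph_p,\beta_qh_q)\mapsto\langle Xh_p,h_q\rangle$ is
a well defined sesquilinear form of norm at most~$1$; that is,
$X=\beta_q^*\gamma\beta_p$ for a contraction $\gamma:\Dom\to\Ran$. By
density of the ranges, $\gamma$ is unique.
\end{proof}

In the realization of a positive completion we have
$\omega_q^*\omega_p=\alpha_q^*\alpha_p+\beta_q^*(P_{\Ran}|\Dom)\beta_p$.
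Hence $\gamma=P_{\Ran}|\Dom$, which is the parameter used in~\cite{BT}.

\section{Trees and groups}\label{se:group}

Let $\FT$ be the free group on a nonempty set $\cA$, with unit $e$. We
identify its elements with reduced words, write $|g|$ for the length, and
put $S_n=\{g:|g|\le n\}$. The Cayley tree has vertex set $\FT$. For each
letter $a\in\cA\cup\cA^{-1}$, the vertices $g$ and $ga$ are joined by an
edge, which reads $a$ from $g$ to $ga$ and $a^{-1}$ in the opposite
direction. Thus the arc $[x,y]$ between two vertices spells the reduced
word $x^{-1}y$, and $d(x,y)=|x^{-1}y|$.

Fix a well-ordering of the letters (any total order, if $\cA$ is finite).
The \emph{lexicographic order} $\preceq$ compares words by length, and
words of equal length by the first letter at which they differ. It is a
well-ordering of $\FT$. The set $\Lambda=\{s\in\FT:s\preceq s^{-1}\}$
contains one element of each pair $\{s,s^{-1}\}$. For $s\in\Lambda$
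define
\begin{align*}
\Sigma_s&=\{g\in\FT: g\preceq s\text{ or }g^{-1}\preceq s\},\\
\Sigma_s^-&=\{g\in\FT: g\prec s\text{ or }g^{-1}\prec s\}
=\Sigma_s\setminus\{s,s^{-1}\},\\
C_s&=\{x\in\FT: x\in\Sigma_s\text{ and }x^{-1}s\in\Sigma_s\}.
\end{align*}
The first two sets are symmetric, and $e,s\in C_s$. If $|s|=n\ge1$, then
$S_{n-1}\subset\Sigma_s^-\subset\Sigma_s\subset S_n$.

All the combinatorics we need is in the following statement.

\begin{proposition}\label{pr:mid}
Let $s\in\Lambda\setminus\{e\}$. If $x,y\in C_s$ and
$x^{-1}y\notin\Sigma_s^-$, then $\{x,y\}=\{e,s\}$.
\end{proposition}

\begin{proof}
Let $n=|s|$ and let $m$ be the midpoint of $[e,s]$. If $z\in C_s$, the
arcs $[z,e]$ and $[z,s]$ have length at most $n$, and one of them
contains $m$ by~\eqref{eq:tree}; hence $d(z,m)\le n/2$. But
$d(x,y)\ge n$, so $[x,y]$ has length $n$ and midpoint $m$.
By~\eqref{eq:tree} again, after exchanging $x$ and $y$ if necessary,
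$m\in[x,s]$. Thus $[e,s]$, $[x,s]$ and $[x,y]$ all have length $n$ and
midpoint~$m$.

For a vertex $z$ with $d(z,m)=n/2$, let $w_z$ be the word of
$\lceil n/2\rceil$ letters read on the way from $z$ to $m$. (If $n$ is
odd, the final half-edge counts as a letter, and this letter tells from
which side $m$ is reached.) Retracing $w_z$ from $m$ leads back to $z$,
so $w_z$ determines $z$. The following five words have length $n$ and
begin as shown:
\[
\begin{array}{l|c|c|c}
\text{word} & s & s^{-1},\ \ s^{-1}x & x^{-1}s,\ \ x^{-1}y\\ \hline
\text{beginning} & w_e & w_s & w_x
\end{array}
\]

Since $s\preceq s^{-1}$ and $w_e\ne w_s$, we have $w_e\prec w_s$, and
therefore $s\prec s^{-1}x$. The hypotheses $x^{-1}s\in\Sigma_s$ and
$x^{-1}y\notin\Sigma_s^-$ now give
\[
x^{-1}s\ \preceq\ s\ \preceq\ x^{-1}y .
\]
The outer words both begin with $w_x$, so the middle one does too. Hence
$w_x=w_e$, that is, $x=e$. Finally, $y=x^{-1}y$ lies in
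$\Sigma_s\setminus\Sigma_s^-=\{s,s^{-1}\}$ and begins with $w_e\ne w_s$,
so $y=s$.
\end{proof}

\section{Positive definite functions}\label{se:main}

Let $e\in\Sigma=\Sigma^{-1}\subset\FT$. A function
$\phi:\Sigma\to\LL(\HH)$ is \emph{positive definite} if the matrix
\[
A(\phi;F)=\big(\phi(x^{-1}y)\big)_{x,y\in F}
\]
is positive whenever $F^{-1}F\subset\Sigma$. It suffices to test finite
sets $F$. Taking $F=\{e,g\}$ shows that $\phi(g^{-1})=\phi(g)^*$.

Let $s\in\Lambda\setminus\{e\}$ and let $\phi$ be positive definite on
$\Sigma_s^-$. By Proposition~\ref{pr:mid}, $\phi$ specifies all entries
of $(\phi(x^{-1}y))_{x,y\in C_s}$ except those at $(e,s)$ and $(s,e)$.
The submatrices on $C_s\setminus\{e\}$ and $C_s\setminus\{s\}$ are fully
specified, hence positive. So~\eqref{eq:DR} applies with $I=C_s$, $p=e$
and $q=s$. It provides operators $\alpha_e,\beta_e,\alpha_s,\beta_s$ and
the spaces
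\begin{align*}
\Dom(\phi)&=\RR(A(\phi;C_s\setminus\{s\}))\ominus
\RR(A(\phi;C_s\setminus\{e,s\})),\\
\Ran(\phi)&=\RR(A(\phi;C_s\setminus\{e\}))\ominus
\RR(A(\phi;C_s\setminus\{e,s\})).
\end{align*}

\begin{lemma}\label{le:step}
The formula
\begin{equation}\label{eq:step}
\psi(s^{-1})=\psi(s)^*=\alpha_s^*\alpha_e+\beta_s^*\gamma\beta_e
\end{equation}
gives a bijection between the contractions
$\gamma:\Dom(\phi)\to\Ran(\phi)$ and the positive definite extensions
$\psi$ of $\phi$ to $\Sigma_s$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:entry}, it is enough to show that an extension $\psi$ is
positive definite if and only if $A(\psi;C_s)$ is positive. The condition
is necessary, since $C_s^{-1}C_s\subset\Sigma_s$ by
Proposition~\ref{pr:mid}.

Suppose that it holds, and let $F^{-1}F\subset\Sigma_s$. If
$F^{-1}F\subset\Sigma_s^-$, then $A(\psi;F)=A(\phi;F)$ is positive.
Otherwise $u^{-1}v=s$ for some $u,v\in F$. Replacing $F$ by $u^{-1}F$
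does not change the matrix, so we may assume $e,s\in F$. Then
$F\subset C_s$ by the definition of $C_s$, and $A(\psi;F)$ is a principal
submatrix of $A(\psi;C_s)$.
\end{proof}

Repeating this step gives the theorem.

\begin{theorem}[Bakonyi--Timotin]\label{th:main}
Let $t\in\Lambda\setminus\{e\}$. Every positive definite function
$\phi:\Sigma_t^-\to\LL(\HH)$ extends to a positive definite function
$\Phi$ on $\FT$. Through~\eqref{eq:step}, these extensions correspond
bijectively to the families of contractions
\[
\gamma_s:\Dom(\Phi|\Sigma_s^-)\to\Ran(\Phi|\Sigma_s^-),
\qquad s\in\Lambda,\ s\succeq t.
\]
Here $\Phi|\Sigma_s^-$ is determined by $\phi$ and the $\gamma_r$ with
$r\prec s$, after which $\gamma_s$ may be any contraction between the
two spaces.
\end{theorem}

\begin{proof}
The union of a chain of positive definite functions, ordered by
extension, is positive definite, because $F^{-1}F$ is finite when $F$ is.
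We define $\Phi$ by recursion on $s\succeq t$ in the well-ordered set
$\Lambda$; for finite $\cA$ this is an ordinary induction. At stage $s$,
the union of $\phi$ and the earlier extensions is a positive definite
function on $\Sigma_s^-$. Choose a contraction $\gamma_s$, for instance
$0$, and extend to $\Sigma_s$ by Lemma~\ref{le:step}. The union over all
$s$ is a positive definite extension of $\phi$ to $\FT$.

Conversely, let $\Phi$ be any such extension. At each stage,
Lemma~\ref{le:step} shows that exactly one $\gamma_s$ leads from
$\Phi|\Sigma_s^-$ to $\Phi|\Sigma_s$. So $\Phi$ comes from exactly one
family.
\end{proof}

\begin{corollary}\label{co:balls}
For every $n\ge0$, a positive definite function on $S_n$ extends to a
positive definite function on $\FT$. The positive definite functions on
$\FT$ with $\Phi(e)=I_\HH$ are parametrized by the families
$(\gamma_s)_{s\in\Lambda\setminus\{e\}}$.
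\end{corollary}

\begin{proof}
If $t$ is the first word of length $n+1$, then $t\in\Lambda$ and
$\Sigma_t^-=S_n$. The second assertion is the case $n=0$ of the
parametrization.
\end{proof}

\begin{remark}
To compare with the notation of~\cite{BT}, let $\nu=\{s,s^{-1}\}$ with
$s\in\Lambda$. The set called $\Sigma_\nu$ there is $\Sigma_s$, which
equals $\Sigma_t^-$ for the successor $t$ of $s$ in $\Lambda$. The
parameters are then indexed by the pairs strictly after $\nu$. For
$s\ne e$, the proof of Lemma~\ref{le:step} shows that $C_s$ is the
largest set $F\supset\{e,s\}$ with $F^{-1}F\subset\Sigma_s$, so it is the
maximal clique called $C_\nu$ there. The spaces and the contractions are
therefore the same as in~\cite{BT}. Thus Theorem~\ref{th:main} gives
\cite[Theorems~4.3 and~4.5]{BT}, together with the case of infinitely
many generators announced in \cite[Remark~4.9]{BT}. Choosing every
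$\gamma_s=0$ gives the central extension.
\end{remark}

\begin{remark}\label{re:balls}
This remark, which is not needed above, concerns the methods mentioned in
the introduction. By the argument that opens the proof of
Proposition~\ref{pr:mid}, in a set $E$ of diameter $n$ all pairs at
distance $n$ have the same midpoint. If $n$ is odd, the longest words of
$E^{-1}E$ therefore share their middle letter, up to inversion. So with
two or more generators a ball of odd radius is never of the form
$E^{-1}E$.

The truncated GNS method can nevertheless be adapted to produce one
extension from $S_{2k+1}$. For $a\in\cA$, realize
$A(\phi;S_k\cup aS_k)$, and place all these realizations in one Hilbert
space $\KK$ so that they share $\RR(A(\phi;S_k))$. The map
$\omega_xh\mapsto\omega_{ax}h$, $x\in S_k$, preserves inner products, so
it extends to a unitary $\pi(a)$ on $\KK\oplus\KK$. These unitaries
define a representation $\pi$ of $\FT$, and induction on $|x|$ gives
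$\pi(x)\omega_e=\omega_x$ for $x\in S_k\cup aS_k$. Every word of length
at most $2k+1$ is $x^{-1}y$ with $x,y$ in one of these sets, so
$\omega_e^*\pi(\cdot)\omega_e$ extends $\phi$. This argument does not
treat the intermediate sets $\Sigma_s$ or give the parametrization.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACC} \emph{Gr. Arsene, Z. Ceau\c sescu, T. Constantinescu},
Schur analysis of some completion problems. Linear Algebra Appl.
{\bf 109} (1988), 1--35.

\bibitem{Au} \emph{T. Austin}, Annealed almost periodic entropy.
arXiv:2507.08909.

\bibitem{BT} \emph{M. Bakonyi, D. Timotin}, Extensions of positive
definite functions on free groups. J. Funct. Anal. {\bf 246} (2007),
31--49. Statement numbers refer to arXiv:math/0512042.

\bibitem{BW} \emph{M. Bakonyi, H.J. Woerdeman}, Matrix Completions,
Moments, and Sums of Hermitian Squares. Princeton University Press,
Princeton, 2011.

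\bibitem{BJ} \emph{P. Burton, K. Juschenko}, The extension problem in
free harmonic analysis. arXiv:2003.04535.

\bibitem{JKLM} \emph{A. Jindal, I. Klep, J. Levenson, S. McCullough},
Fej\'er--Riesz factorization for free products. arXiv:2611.08554.

\bibitem{KLTS} \emph{E.T.A. Kakariadis, M. Leimbach, I.G. Todorov,
W.D. van Suijlekom}, Operator systems and positive extensions over
discrete groups. arXiv:2603.29958.

\bibitem{KLM} \emph{I. Klep, J. Levenson, S. McCullough}, Fej\'er--Riesz
factorization for positive noncommutative trigonometric polynomials.
arXiv:2511.09267.

\bibitem{K} \emph{M.G. Krein}, Sur le probl\`eme du prolongement des
fonctions hermitiennes positives et continues. Dokl. Akad. Nauk SSSR
{\bf 26} (1940), 17--22.

\bibitem{MC} \emph{S. McCullough}, Factorization of operator-valued
polynomials in several non-commuting variables. Linear Algebra Appl.
{\bf 326} (2001), 193--203.

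\bibitem{NT} \emph{T. Netzer, A. Thom}, Real closed separation theorems
and applications to group algebras. Pacific J. Math. {\bf 263} (2013),
435--452; arXiv:1110.5619.

\bibitem{O} \emph{N. Ozawa}, About the Connes embedding conjecture:
algebraic approaches. Jpn. J. Math. {\bf 8} (2013), 147--183;
arXiv:1212.1700.

\bibitem{Pa} \emph{S. Parrott}, On a quotient norm and the
Sz.-Nagy--Foia\c s lifting theorem. J. Funct. Anal. {\bf 30} (1978),
311--328.

\bibitem{Ru} \emph{W. Rudin}, The extension problem for
positive-definite functions. Illinois J. Math. {\bf 7} (1963), 532--539.

\end{thebibliography}

\end{document}
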